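\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Repe}{\mathsf{Rep\,C}_3}
\newcommand{\sVec}{\mathsf{sVec}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{recipe}[theorem]{Recipe}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[From Lie superalgebras to exceptional Lie algebras]
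{From Lie superalgebras of vector fields to the exceptional Lie algebras of
characteristic $3$ via tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The five infinite families of simple Lie algebras due to Frank, Ermolaev and
Skryabin are specific to characteristic $3$. We show that all of them come from
characteristic $0$. They are obtained from the simple Lie superalgebras
$S(1|2)$, $SKO(2,3;1)$, $SHO(3|3)$, $E(3,6)$ and $E(5,10)$ by reduction modulo
$3$ and semisimplification.

For $E(5,10)$ two semisimplifications are used. The first one gives a new
infinite family of exceptional simple Lie superalgebras, whose even parts are
Skryabin algebras, and a new family of simple $3$-Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

In \cite{Eld06}, Elduque found that characteristic $3$ allows certain Lie
superalgebras to be turned into Lie algebras. Let $U$ be a two-dimensional
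vector space, and consider a Lie superalgebra of the form
\[
\cL=\bigl(\frsl(U)\oplus\frd\bigr)\oplus(U\otimes T),
\]
with odd part $U\otimes T$. In characteristic $3$, the space $\frd\oplus T$
inherits the structure of a $\ZZ/2$-graded Lie algebra. The triple systems $T$
attached to $D(2,1;\alpha)$ and $F(4)$ lead in this way to the simple Lie
algebras of dimension $10$ and $29$ of Kostrikin and Brown.

Kannan \cite{Kannan} later explained this exchange of parities by means of the
\emph{semisimplification} of a tensor category. He derived most of the
exceptional contragredient Lie superalgebras of characteristic $3$ and $5$ from
the exceptional Lie algebras. The same tool gives the composition superalgebras
from the octonions \cite{DES}, and Kac's Jordan superalgebra from the Albert
algebra \cite{EEK}. Smet \cite{Smet} has computed the superalgebras that it
produces from the Frank algebras. These works go from algebras to
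superalgebras.

\smallskip

The algebras of Kostrikin and Brown are a small part of what is exceptional in
characteristic $3$, where the simple Lie algebras have not been classified. The
standard list of examples that are neither classical nor of Cartan type
\cite[\S4.4]{Strade} contains five further families, of unbounded dimension:
the Frank algebras \cite{Frank}, the Ermolaev algebras, and the series $X$, $Y$
and $Z$ of Skryabin \cite{Skryabin}. They are defined by formulas whose Jacobi
identity depends on the equation $3=0$. Grozman and Leites \cite{GL} described
them as prolongations, and pointed out the similarity with the descriptions of
Lie superalgebras of vector fields. As far as we know, they have not been
derived from objects of characteristic $0$.

Our first goal is to do this. Each of the five families comes from one of the
simple linearly compact Lie superalgebras classified by Kac \cite{Kac}. (For
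the exceptional ones see also \cite{Shchepochkina,ChengKac}.)
\[
\begin{array}{c|c|c}
\text{characteristic $0$}&\text{characteristic $3$}&\\ \hline
S(1|2)&\text{Frank}&\text{Theorem \ref{th:three}}\\
SKO(2,3;1)&\text{Ermolaev}&\text{Theorem \ref{th:three}}\\
SHO(3|3)&\text{Skryabin $X$}&\text{Theorem \ref{th:three}}\\
E(3,6)&\text{Skryabin $Y$}&\text{Theorem \ref{th:Y}}\\
E(5,10)&\text{Skryabin $Z$}&\text{Theorems \ref{th:main} and \ref{th:Z}}
\end{array}
\]

The first four rows need one semisimplification. The last row needs two, and
our second goal is to describe the object in between. It is a Lie superalgebra
$\frz(\bn)$, depending on a triple $\bn$ of positive integers, on which there
acts a group $\SL_2$ that is not inherited from $E(5,10)$. Its derived algebra
is simple, of dimension
\[
\bigl(2\cdot 3^{|\bn|+1}\,\big|\,2\cdot3^{|\bn|+1}-4\bigr),
\qquad |\bn|=n_1+n_2+n_3,
\]
and its even part is the Skryabin algebra $Y(\bn)$ (Theorem \ref{th:simple}).
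To our knowledge these simple Lie superalgebras are new. They yield a fifth
kind of simple $3$-Lie algebra, besides the four linearly compact ones of
characteristic $0$ \cite{CK10}.

No classification is claimed here. We do not treat filtered deformations in
general, nor the Melikyan algebras of characteristic $5$.

\smallskip

Section \ref{se:recipe} adapts the recipe of \cite{DES} to the case where the
input is a superalgebra, and fixes the meaning of reduction modulo $3$. Section
\ref{se:three} deals with the first three rows of the table. The
semisimplifications of $E(3,6)$ and $E(5,10)$ are computed in Section
\ref{se:E510}. Section \ref{se:new} is devoted to the new simple superalgebras
and to the series $Z$.

\smallskip

In what follows, $\FF$ is an algebraically closed field of characteristic $3$.
We will often use that $-\frac12=1$ in $\FF$. A Lie superalgebra is only
required to satisfy the two multilinear axioms. The further identity
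$[x,[x,x]]=0$, for odd $x$, will be checked for the new examples.

\section{From superalgebras to algebras}\label{se:recipe}

\subsection{Semisimplification of superalgebras}

Let $U$ be a two-dimensional vector space with a nonzero alternating form
$\langle\cdot,\cdot\rangle$. The cyclic group $\mathsf{C}_3$ acts on $U$
through a nontrivial unipotent element of $\SL(U)$. Its indecomposable modules
are $\FF$, $U$ and $S^2U$, and the last one is projective.

We recall from \cite[\S2]{DES} that semisimplification gives a linear symmetric
monoidal functor $\Repe\rightarrow\sVec$, $M\mapsto M^{ss}$, with
\[
\FF^{ss}=\FF,\qquad U^{ss}=\FF\theta\ \ \text{(an odd line)},\qquad
(S^2U)^{ss}=0.
\]
We scale $\theta$ so that the form $\langle\cdot,\cdot\rangle$ becomes the map
$\theta\otimes\theta\mapsto1$. The functor is not exact, so kernels will need
some care. The only tool required for this is the following fact.
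\begin{equation}\label{eq:negligible}
\text{\emph{If $\varphi$ factors through a module $S^2U\otimes M$, then
$\varphi^{ss}=0$.}}
\end{equation}

If $\mathsf{C}_3$ acts on a superspace, we apply the functor to its even and
odd parts and add the old and the new parities. This is again a symmetric
monoidal functor. Hence it takes a Lie superalgebra $\cL$, with an action of
$\mathsf{C}_3$ by automorphisms, to a Lie superalgebra $\cL^{ss}$. A trivial
summand of $\cL$ is unchanged. A summand $U\otimes P$, with trivial action on
$P$, becomes $\theta\otimes P$, which is a copy of $P$ with the opposite
parity. The recipe in \cite{DES} takes the following form.

\begin{recipe}\label{recipe}
Let $A$, $B$, $U\otimes P$ and $U\otimes Q$ be homogeneous submodules of $\cL$,
with trivial action on $A,B,P,Q$. Let $\rho$ be a homomorphism of modules
defined on $\cL$. Then each identity on the left, in $\cL$, gives the identity
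on the right, in $\cL^{ss}$:
\begin{align*}
\rho[a,b]&=\chi(a,b),&\rho^{ss}[a,b]&=\chi(a,b),\\
\rho[u\otimes p,b]&=u\otimes\chi(p,b),&
  \rho^{ss}[\theta\otimes p,b]&=\theta\otimes\chi(p,b),\\
\rho[u\otimes p,v\otimes q]&=\langle u,v\rangle\chi(p,q),&
  \rho^{ss}[\theta\otimes p,\theta\otimes q]&=(-1)^{|p|}\chi(p,q).
\end{align*}
Here $\chi$ is a bilinear map into a trivial module, and $|p|$ is the parity of
$U\otimes P$ in $\cL$.
\end{recipe}

The sign comes from moving the second $\theta$ past $p$. We will usually write
$p$ instead of $\theta\otimes p$.

\begin{corollary}\label{co:short}
Let $\SL(U)$ act by automorphisms on a Lie superalgebra $\cL$, with
\[
\cL_{\bar0}=\frd\oplus(S^2U\otimes J),\qquad\cL_{\bar1}=U\otimes T,
\]
and trivially on $\frd$, $J$ and $T$. Write the component in $\frd$ of
$[u\otimes s,v\otimes t]$ as $\langle u,v\rangle\,s*t$. Then $\cL^{ss}$ is the
ordinary Lie algebra $\frd\oplus T$, whose bracket is given by the bracket of
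$\frd$, its action on $T$, and $[s,t]=-s*t$.
\end{corollary}

After rescaling $T$, the last formula may be replaced by $[s,t]=s*t$. For
$\dim J\le1$ this is the construction in \cite{Eld06}.

\subsection{Tensor fields and reduction modulo $3$}\label{ss:reduction}

For $\bn=(n_1,\dots,n_m)$, let $\cO=\cO(m;\bn)$ be the algebra of divided
powers, with basis $x_1^{(a_1)}\cdots x_m^{(a_m)}$, $0\le a_i<3^{n_i}$. Let
$W=W(m;\bn)=\bigoplus_i\cO\partial_i$, let $\Omega^k$ be the space of $k$-forms
with coefficients in $\cO$, and let $\nu=dx_1\wedge\dots\wedge dx_m$. We write
$L_D$ and $\iota_D$ for the Lie derivative and the contraction.

If $M$ is a space of tensor fields, $M^{(\lambda)}$ denotes $M$ with the action
\[
D\cdot\mu=L_D\mu+\lambda(\dv D)\mu.
\]
The map $D\mapsto\iota_D\nu$ identifies $W$ with $(\Omega^{m-1})^{(-1)}$. The
twist $\lambda=-\frac12$ occurs in the odd part of many Lie superalgebras of
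vector fields. Over $\FF$ it becomes the twist $\lambda=1$, usually written
$M_{\dv}$, which occurs in the models of \cite{Skryabin}.

The superalgebras of characteristic $0$ considered below are sums of spaces of
tensor fields and of closed forms, with formal power series as coefficients.
Their brackets are bidifferential operators with constant coefficients in
$\ZZ[\frac12]$. Thus the ring of all divided powers over $\ZZ[\frac12]$ defines
an integral form. The de Rham complex of this ring is split exact in positive
degrees, so that taking closed forms commutes with base change to $\FF$. After
this base change, the fields with coefficients in $\cO(m;\bn)$ form a
finite-dimensional Lie superalgebra, given by the original formulas. We call it
the \emph{reduction modulo $3$ of height $\bn$}.

\section{From $3$-Lie algebras to the Frank, Ermolaev and Skryabin algebras}
\label{se:three}

A \emph{$3$-Lie algebra} \cite{Filippov} is a vector space with a
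skew-symmetric triple product $\{r,s,t\}$ for which the maps $\{r,s,\cdot\}$
are derivations. These are the null orthogonal triple systems of \cite{Eld06},
and the next lemma is essentially contained there.

\begin{lemma}\label{le:double}
Let $\frd$ be a Lie algebra, $T$ a $\frd$-module, and
$*\colon T\times T\rightarrow\frd$ an invariant skew-symmetric map. Assume that
$\{r,s,t\}=(r*s)\cdot t$ is skew-symmetric. Then $T$ is a $3$-Lie algebra, and
\[
\cL(\frd,T)=\frd\oplus(U\otimes T),\qquad
[u\otimes s,v\otimes t]=\langle u,v\rangle\,s*t,
\]
is a Lie superalgebra with odd part $U\otimes T$, on which $\SL(U)$ acts by
automorphisms. Moreover, $[x,[x,x]]=0$ for all odd $x$.
\end{lemma}

\begin{proof}
Invariance shows that the maps $\{r,s,\cdot\}$ are derivations, and gives the
Jacobi identity whenever one argument is even. For three odd elements, the
Jacobi sum is
\[
\bigl(\langle u,v\rangle w+\langle v,w\rangle u+\langle w,u\rangle v\bigr)
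\otimes\{r,s,t\}=0.
\]
By the Jacobi identity, $x\mapsto[x,[x,x]]$ is additive on the odd part. It
vanishes on the elements $u\otimes t$, and hence everywhere.
\end{proof}

Here are three examples, valid in any characteristic different from $2$.

\begin{enumerate}
\item Let $m=1$, and let $V$ be another symplectic plane. For $a,b\in V$, put
$\gamma_{a,b}=\langle a,\cdot\rangle b+\langle b,\cdot\rangle a\in\frsl(V)$.
Take $\frd=W\ltimes\bigl(\cO\otimes\frsl(V)\bigr)$,
$T=\cO^{(-1/2)}\otimes V$, and
\[
fa*gb=\langle a,b\rangle fg\,\partial+\tfrac12(f'g-fg')\gamma_{a,b}.
\]
Both summands are $W$-invariant. For $A\in\frsl(V)$ we have
$\gamma_{Aa,b}-\gamma_{a,Ab}=-2\langle a,b\rangle A$. This shows that $*$ is
invariant under $\cO\otimes\frsl(V)$, and that no coefficient other than
$\frac12$ would do. The triple product is
\[
\{fa,gb,hc\}=f'gh\langle b,c\rangle a+fg'h\langle c,a\rangle b
+fgh'\langle a,b\rangle c.
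\]

\item Let $m=2$, $\frd=W$ and $T=\cO^{(-1/2)}$, and define $f*g$ by
$\iota_{f*g}\nu=f\,dg-g\,df$. Then
\[
\{f,g,h\}\,\nu=-\bigl(f\,dg\wedge dh+g\,dh\wedge df+h\,df\wedge dg\bigr).
\]

\item Let $m=3$, $\frd=S=\{D\in W\mid\dv D=0\}$ and $T=\cO/\FF1$, and define
$f*g$ by $\iota_{f*g}\nu=df\wedge dg$. Then $\{f,g,h\}$ is the Jacobian
determinant.
\end{enumerate}

In characteristic $0$, with power series in place of $\cO$, these are the three
infinite-dimensional simple linearly compact $3$-Lie algebras \cite{CK10}. The
superalgebras $\cL(\frd,T)$ are then $S(1|2)$, $SKO(2,3;1)$ and $SHO(3|3)$,
respectively, and $\frsl(U)$ acts on them by outer derivations
\cite{CK06,CK10}.

\begin{theorem}\label{th:three}
The semisimplifications, relative to $\mathsf{C}_3\subset\SL(U)$, of the
reductions modulo $3$ of $S(1|2)$, $SKO(2,3;1)$ and $SHO(3|3)$ are,
respectively, the Frank algebras, the Ermolaev algebras and the Skryabin
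algebras $X(\bn)$.
\end{theorem}

As usual, the simple algebra that bears each of these names is the last term of
the derived series.

\begin{proof}
Apply Corollary \ref{co:short} with $J=0$. Since $-\frac12=1$, we obtain the
$\ZZ/2$-graded Lie algebras
\[
\bigl(W(1;n)\ltimes(\cO\otimes\frsl(V))\bigr)\oplus(\Omega^1\otimes V),\qquad
W(2;\bn)\oplus\cO^{(1)},\qquad S\oplus\cO/\FF1,
\]
where the bracket of two elements of the second summand is the product $*$ in
(1), (2) and (3). These are the standard models of the three families
\cite{Skryabin}, \cite[\S4.4]{Strade}. Normalizations do not matter: $*$ can be
rescaled, and the relative coefficient in (1) is forced by invariance.
\end{proof}

\begin{remark}
The series $X$ also has members attached to other volume forms $j\nu$, where
$j$ is a divided power series with $j(0)=1$ and $j^{-1}dj\in\Omega^1$. These
arise in the same way. Let $\frd$ be the annihilator of $j\nu$ in $W$, let
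$T=j^{-1}\cO$ (modulo constants if $j\in\cO$), and put
$\iota_{f*g}(j\nu)=df\wedge dg$. This defines an element of $\frd$ because
$j^3=1$, and Lemma \ref{le:double} applies.
\end{remark}

\section{Semisimplification of \texorpdfstring{$E(3,6)$ and $E(5,10)$}{E(3,6)
and E(5,10)}}\label{se:E510}

From now on $m=3$, and $\cO$, $W$, $S$, $\Omega^k$ and $\nu$ refer to the
variables $x_1,x_2,x_3$. We use $D$ for elements of $W$, $A,B,C$ for elements
of $S$, and $\omega,\eta$ for elements of $\Omega^1$. The vector fields
$\omega\times\eta$ and $\curl\omega$, and the $1$-form $B\times C$, are defined
by
\[
\iota_{\omega\times\eta}\nu=\omega\wedge\eta,\qquad
\iota_{\curl\omega}\nu=d\omega,\qquad B\times C=\nu(B,C,\cdot).
\]
The closed $2$-forms are the forms $\beta(B)=\iota_B\nu$, with $B\in S$.

\subsection{The superalgebra \texorpdfstring{$E(5,10)$}{E(5,10)}}

The even part of $E(5,10)$ consists of the divergence-free vector fields in
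five variables, and its odd part consists of the closed $2$-forms. Vector
fields act by the Lie derivative. The bracket of two $2$-forms is their wedge
product, which is identified with a vector field by contraction with the volume
form \cite{Kac,ChengKac}.

Let $\cE=\cE(\bn)$ be its reduction modulo $3$ of height $(n_1,n_2,n_3,1,1)$.
We call the last two variables $y_1,y_2$, so the coefficients lie in
$\cO\otimes\FF[y_1,y_2]/(y_1^3,y_2^3)$. Take $U=\FF y_1+\FF y_2$, with
$\langle y_1,y_2\rangle=1$. Then $\SL(U)$, and hence $\mathsf{C}_3$, acts on
$\cE$ by automorphisms. Put
\[
\varpi=dy_1\wedge dy_2,\qquad H=y_1\partial_{y_1}+y_2\partial_{y_2},\qquad
\kappa=\iota_H\varpi=y_1dy_2-y_2dy_1.
\]
The volume form is $\nu\wedge\varpi$. For $u\in U$, let $\delta_u$ be the
constant vector field with $\delta_u(v)=\langle u,v\rangle$ and
$\delta_u(x_i)=0$. For $u,v\in U$ we have
\begin{equation}\label{eq:plane}
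\begin{gathered}
du\wedge dv=\langle u,v\rangle\varpi,\qquad du\wedge\kappa=u\varpi,\qquad
d\kappa=2\varpi,\\
\iota_{\delta_u}\varpi=-du,\qquad\iota_{\delta_u}\kappa=u,\qquad
\iota_{\delta_u}(\nu\wedge\varpi)=\nu\wedge du.
\end{gathered}
\end{equation}

Give $y_i$ and $dy_i$ weight $1$, and give $x_i$ and $dx_i$ weight $0$. Let
$\cE_k$ be the sum of the vector fields of weight $k$ and the $2$-forms of
weight $k+1$ in $\cE$. Then $\cE=\bigoplus_{k\ge-1}\cE_k$ is an invariant
grading. It induces a grading
\[
G:=\cE^{ss}=\bigoplus_{k\ge-1}G_k.
\]

For a vector field $X$, let $\rho(X)$ be its \emph{horizontal part}, that is,
the sum of its terms in the $\partial_{x_i}$. In the $4$-form attached to $X$,
this corresponds to the terms containing $\varpi$. For a $2$-form $\alpha$ of
weight at least $2$, let $\rho(\alpha)$ be the coefficient of $\varpi$ in
$\alpha$. Both maps are $\SL(U)$-equivariant.

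\subsection{Degree zero}

The subalgebra $\cE_0$ is the reduction of $E(3,6)$ \cite{ChengKac}. Its even
part is the direct sum of $\frsl(U)\otimes\cO\simeq S^2U\otimes\cO$ and the
copy of $W$ formed by the fields
\[
\tilde D=D-\tfrac12(\dv D)H=D+(\dv D)H.
\]
Its odd part is $U\otimes\Omega^1$, spanned by the forms
$w_u(\omega)=d(u\omega)$.

The Skryabin algebra $Y(\bn)$ is the $\ZZ/2$-graded Lie algebra
\[
Y=Y(\bn)=W\oplus(\Omega^1)^{(1)},\qquad[\omega,\eta]=\omega\times\eta.
\]
It is simple, of dimension $2\cdot3^{|\bn|+1}$ \cite{Skryabin}.

\begin{theorem}\label{th:Y}
The semisimplification $G_0$ of the reduction modulo $3$ of $E(3,6)$ is
$Y(\bn)$.
\end{theorem}

\begin{proof}
We have $[\tilde D,w_u(\omega)]=w_u\bigl(L_D\omega+(\dv D)\omega\bigr)$. The
only term of $w_u(\omega)\wedge w_v(\eta)$ containing $\varpi$ is
\[
du\wedge\omega\wedge dv\wedge\eta
=-\langle u,v\rangle\,\omega\wedge\eta\wedge\varpi.
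\]
Thus $\omega*\eta=-\omega\times\eta$, and Corollary \ref{co:short} applies with
$J=\cO$.
\end{proof}

\begin{remark}
The superalgebra $E(3,8)$ has even part $W\oplus Z^2\oplus(S^2U\otimes\cO)$,
where $Z^2$ is the space of closed $2$-forms, and its odd part is
$U\otimes(\cO\oplus\Omega^2)$ \cite{CK06}. Hence Corollary \ref{co:short} also
turns its reductions into ordinary Lie algebras, of dimension $3^{|\bn|+2}+1$.
We expect these to be the prolongations denoted by $\mathfrak{by}$ in
\cite{GL}, but this is not proved here.
\end{remark}

\subsection{The whole superalgebra}

Let $T=\cO\oplus S$. Define a map $Y\times T\rightarrow T$ by
\begin{equation}\label{eq:action}
\begin{aligned}
D\cdot f&=D(f)-(\dv D)f,\qquad&D\cdot B&=[D,B]+(\dv D)B,\\
\omega\cdot f&=-\curl(f\omega),&\omega\cdot B&=-\omega(B),
\end{aligned}
\end{equation}
and a skew-symmetric map $*\colon T\times T\rightarrow Y$ by
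\begin{equation}\label{eq:star}
f*g=g\,df-f\,dg\in\Omega^1,\quad B*f=fB\in W,\quad
B*C=-B\times C\in\Omega^1.
\end{equation}
Note that $\beta(D\cdot B)=L_D\beta(B)$.

\begin{theorem}\label{th:main}
The formulas \eqref{eq:action} make $T$ a $Y(\bn)$-module, and the product
\eqref{eq:star} satisfies the hypotheses of Lemma \ref{le:double}. Let
\[
\frz(\bn)=\cL\bigl(Y(\bn),T\bigr)=Y(\bn)\oplus(\widehat U\otimes T),
\]
where $\widehat U$ is a new symplectic plane. Then $\cE(\bn)^{ss}$ has a
nilpotent ideal $I$ such that
\[
\cE(\bn)^{ss}/I\simeq\frz(\bn)\rtimes\FF e,
\]
where $e$ is even and acts as a nonzero nilpotent element of
$\frsl(\widehat U)$.
\end{theorem}

\begin{proof}
Put $I_k=0$ for $k\le0$, and
$I_k=\{z\in G_k\mid[z,G_{-1}]\subseteq I_{k-1}\}$ for $k\ge1$. Induction on
$j+k$ gives $[G_j,I_k]\subseteq I_{j+k}$. So $I=\bigoplus_kI_k$ is an ideal,
and it is nilpotent because it lies in positive degrees. We compute $G/I$ in
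five steps.

\smallskip\noindent\emph{Step 1: degree $-1$.}
The space $\cE_{-1}$ is the direct sum of $U\otimes\cO$, spanned by the even
elements $a_u(f)=f\delta_u$, and the space of odd elements $\beta(B)$. Hence
$G_{-1}$ is purely odd, with elements $a(f)+\beta(B)$. By \eqref{eq:plane},
\begin{align*}
[\tilde D,a_u(f)]&=a_u(D\cdot f),\qquad[\tilde D,\beta(B)]=\beta(D\cdot B),\\
[a_u(f),w_v(\omega)]&=d\,\iota_{f\delta_u}d(v\omega)
  =\langle u,v\rangle\,d(f\omega),\\
[w_u(\omega),\beta(B)]&=\omega(B)\,du\wedge\nu=-a_u\bigl(\omega(B)\bigr).
\end{align*}
For $t=f+B\in T$, put $t^-=a(f)+\beta(B)$. Recipe \ref{recipe} now gives
$[y,t^-]=(y\cdot t)^-$ for all $y\in G_0=Y$. In particular, $T$ is a
$Y$-module.

\smallskip\noindent\emph{Step 2: degree $1$.}
Consider the following elements of $\cE_1$:
\[
b_u(B)=uB,\qquad c(f)=\tfrac12d(f\kappa)=f\varpi+\tfrac12df\wedge\kappa.
\]
They span submodules $U\otimes S$ and $\cO$, and give odd elements $b(B)$ and
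$c(f)$ of $G_1$. We claim that every $z\in G_1$ is congruent modulo $I_1$ to an
element $b(B)+c(f)$, where $(B,f)=\rho^{ss}(z)$.

Let $\alpha$ be a closed $2$-form of weight $2$. Then
$\alpha=\frac12d\iota_H\alpha$, and $\iota_H\alpha-\rho(\alpha)\kappa$ lies in
$S^2U\otimes\Omega^1$. So the map
$\alpha\mapsto\alpha-c\bigl(\rho(\alpha)\bigr)$ is killed by
semisimplification, because of \eqref{eq:negligible}.

Now let $X\in\cE_1$ be a vector field, so that $\rho(X)\in U\otimes W$. The
difference $X-\rho(X)$ lies in a module isomorphic to
$S^2U\otimes U\otimes\cO$, and its divergence is $-(\id\otimes\dv)\rho(X)$. By
\eqref{eq:negligible}, $\rho^{ss}$ takes values in $\theta\otimes S$. Moreover,
if $\rho(X)=\sum_iy_iD_i$, then
\begin{equation}\label{eq:horizontal}
\rho[a_u(f),X]=\sum_i\langle u,y_i\rangle fD_i,\qquad
[X,\beta(C)]=\sum_iw_{y_i}\bigl(\iota_{D_i}\beta(C)\bigr).
\end{equation}
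Both maps factor through $\rho$. So the kernel of $\rho^{ss}$ lies in $I_1$,
and the claim follows.

We can therefore find the action of $G_0$ on $G_1/I_1$ by applying $\rho$:
\begin{align*}
\rho[\tilde D,b_u(B)]&=u(D\cdot B),\qquad
\rho[\tilde D,c(f)]=D(f)+2(\dv D)f=D\cdot f,\\
\rho[b_u(B),w_v(\omega)]&=\rho\,d\bigl(uvL_B\omega+v\,\omega(B)\,du\bigr)
  =-\langle u,v\rangle\,\omega(B),\\
\rho[w_u(\omega),c(f)]&=u\curl(f\omega).
\end{align*}
The last equation holds because the terms of $w_u(\omega)\wedge c(f)$
containing $\varpi$ add up to
\[
uf\,d\omega\wedge\varpi+\tfrac12du\wedge\omega\wedge df\wedge\kappa
=u\bigl(f\,d\omega-\tfrac12df\wedge\omega\bigr)\wedge\varpi
=u\,d(f\omega)\wedge\varpi.
\]
For $t=f+B\in T$, let $t^+$ be the class of $c(f)-b(B)$ in $G_1/I_1$. By Recipe
\ref{recipe}, these formulas say that $[y,t^+]=(y\cdot t)^+$ for all $y\in Y$.

\smallskip\noindent\emph{Step 3: the bracket of degrees $-1$ and $1$.}
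By \eqref{eq:plane},
\[
\iota_{f\delta_u}c(g)=-fg\,du-\tfrac12uf\,dg
=-d(ufg)+u\bigl(g\,df+\tfrac12f\,dg\bigr).
\]
Together with \eqref{eq:horizontal}, this gives
\begin{align*}
[a_u(f),c(g)]&=w_u(g\,df-f\,dg),&\rho[a_u(f),b_v(B)]&=\langle u,v\rangle fB,\\
[b_u(B),\beta(C)]&=w_u(C\times B),&\rho[\beta(B),c(f)]&=fB.
\end{align*}
The bracket of odd elements of $G$ is symmetric. Hence Recipe \ref{recipe}
turns these four formulas into the single one
\begin{equation}\label{eq:minusplus}
[s^-,t^+]=s*t\qquad(s,t\in T).
\end{equation}
For a constant vector field $C$ we have $C*(f+B)=fC-C\times B$, so that
\begin{equation}\label{eq:nondeg}
\partial_i*t=0\ \text{for $i=1,2,3$}\quad\Longrightarrow\quad t=0.
\end{equation}
Thus $t\mapsto t^+$ is a bijection from $T$ onto $G_1/I_1$.

\smallskip\noindent\emph{Step 4: degree $2$.}
By Step 2, the class of an element of $G_2$ modulo $I_2$ is detected by the
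semisimplification of the map $\rho[\cdot,\cdot]$ on $\cE_2\otimes\cE_{-1}$.
For vector fields of weight $2$, this map factors through the horizontal part,
which lies in $S^2U\otimes W$. By \eqref{eq:negligible}, vector fields
contribute nothing to $G_2/I_2$.

Let $\alpha$ be a closed $2$-form of weight $3$, with
$\rho(\alpha)=\sum_iy_ih_i\in U\otimes\cO$. Then
\begin{equation}\label{eq:degree2}
\rho[a_u(f),\alpha]=\sum_i\langle u,y_i\rangle fh_i,\qquad
\rho[\alpha,\beta(B)]=\sum_iy_ih_iB,
\end{equation}
and these maps factor through $\rho$. The equation $d\alpha=0$ expresses
$\sum_iy_i\,dh_i$ in terms of the part of $\alpha$ with exactly one factor
$dy_j$. That part lies in $S^2U\otimes U\otimes\Omega^1$. By
\eqref{eq:negligible}, $\rho^{ss}$ takes values in
$\theta\otimes\ker d=\theta\otimes\FF1$.

The closed forms $u\varpi$ span a copy of $U$, and so they give an even element
$e\in G_2$ with $\rho^{ss}(e)=\theta\otimes1$. It follows that $e$ spans
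$G_2/I_2$. By \eqref{eq:degree2} we have $[a(f),e]=c(f)$ and
$[e,\beta(B)]=b(B)$ modulo $I$, that is,
\begin{equation}\label{eq:e}
[e,t^-]=-t^+.
\end{equation}

The bracket of a vector field and a $2$-form in $\cE_1$ is $d\gamma$, where
$\gamma$ is their contraction. Now $\rho(d\gamma)$ depends only on the terms of
$\gamma$ containing some $dy_j$, and these lie in $S^2U\otimes U\otimes\cO$.
All the other brackets of elements of $\cE_1$ are vector fields. Therefore
$[G_1,G_1]\subseteq I_2$.

\smallskip\noindent\emph{Step 5: conclusion.}
We work in $G/I$. If $z$ has degree $3$, then $[z,t^-]=\varphi(t)e$ for a
linear form $\varphi$ on $T$. As $[t^-,t^-]=0$, we get
$0=[[z,t^-],t^-]=-\varphi(t)t^+$. So $\varphi=0$, and then $z=0$. Hence
$G_k=I_k$ for all $k\ge3$, and
\[
G/I=T^-\oplus Y\oplus T^+\oplus\FF e,\qquad[T^-,T^-]=0=[T^+,T^+].
\]
The Jacobi identity and \eqref{eq:minusplus} show that $*$ is $Y$-invariant.
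The Jacobi identity for $r^-,s^+,t^-$ reads $(r*s)\cdot t+(t*s)\cdot r=0$.
Since $*$ is skew-symmetric, so is the triple product.

Finally, take a basis $u_-,u_+$ of $\widehat U$ with
$\langle u_-,u_+\rangle=1$. The assignment $t^\pm\mapsto u_\pm\otimes t$
identifies $T^-\oplus Y\oplus T^+$ with $\frz(\bn)$. By \eqref{eq:e}, the space
$[Y,e]\subseteq\FF e$ annihilates $T^-$, so it is zero. Thus $e$ acts as the
endomorphism $u_-\mapsto-u_+$, $u_+\mapsto0$ of $\widehat U$.
\end{proof}

The group $\SL(\widehat U)$ exchanges the components of degree $-1$ and $1$. In
particular, it mixes elements that come from vector fields with elements that
come from $2$-forms, which no automorphism of $\cE$ does.

\section{New simple Lie superalgebras, and the series
\texorpdfstring{$Z$}{Z}}\label{se:new}

\subsection{Simplicity}

Put $T'=\cO\oplus\curl\Omega^1\subset T$. The de Rham cohomology of $\cO$ has
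dimension $1$ in degree $0$, and dimension $3$ in degree $1$. Hence
$\curl\Omega^1$ has dimension $2\cdot3^{|\bn|}-2$, and
$\dim T'=3^{|\bn|+1}-2$.

\begin{theorem}\label{th:simple}
For any triple $\bn$ of positive integers, the following assertions hold.
\begin{enumerate}
\item The derived algebra of $\frz(\bn)$ is
$\frz'(\bn)=Y(\bn)\oplus(\widehat U\otimes T')$. It is a simple Lie
superalgebra of dimension
$\bigl(2\cdot3^{|\bn|+1}\,\big|\,2\cdot3^{|\bn|+1}-4\bigr)$.
\item $T'$ is a simple $3$-Lie algebra, with the skew-symmetric product
\begin{align*}
\{f,g,h\}&=-\bigl(f\,dg\times dh+g\,dh\times df+h\,df\times dg\bigr),\\
\{f,g,B\}&=fB(g)-gB(f),\\
\{f,B,C\}&=\curl(f\,B\times C),\\
\{A,B,C\}&=\nu(A,B,C).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
The form $\beta(D\cdot B)=d\iota_D\beta(B)$ is exact, so
$Y\cdot T\subseteq T'$. The space $T'$ contains $1$ and the $\partial_i$, and
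we have $\omega\cdot1=-\curl\omega$ and $(f\,dx_1)\cdot\partial_1=-f$. Hence
$Y\cdot T'=T'$. As $Y$ is simple, this gives the derived algebra.

Let $K$ be a nonzero ideal of $\frz'(\bn)$. By \eqref{eq:nondeg}, every nonzero
odd element has a nonzero bracket with some $u\otimes\partial_i$. So $K$ meets
$Y$ nontrivially. It then contains $Y$, and also
$[Y,\widehat U\otimes T']=\widehat U\otimes T'$. This proves (1).

The formulas in (2) follow from \eqref{eq:action} and \eqref{eq:star}. Let $N$
be a nonzero ideal of $T'$. By \eqref{eq:nondeg}, $T'*T'$ is a nonzero ideal of
$Y$, so it equals $Y$. Therefore $N$ is a $Y$-submodule, and the same argument
gives $N*T'=Y$. Hence $T'=Y\cdot T'=\{N,T',T'\}\subseteq N$.
\end{proof}

\begin{remark}
The smallest of these superalgebras has dimension $(162|158)$. Their even parts
are simple, and are neither classical nor of Cartan type \cite{Skryabin}. This
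sets them apart from the contragredient superalgebras of \cite{BGL09} and from
the reductions of the superalgebras in Kac's list. Nor do they appear, as far
as we know, among the exceptional prolongations found in \cite{BL,BGL08}.
\end{remark}

\subsection{A second semisimplification}

The Skryabin algebra $Z(\bn)$ is the $\ZZ/4$-graded Lie algebra with components
\[
Z_{\bar0}=W,\qquad Z_{\bar1}=\cO^{(-1)},\qquad Z_{\bar2}=(\Omega^1)^{(1)},
\qquad Z_{\bar3}=\{\text{closed $2$-forms}\}\simeq S.
\]
Its brackets $[f,g]$, $[f,\omega]$, $[f,B]$, $[\omega,\eta]$, $[\omega,B]$ and
$[B,C]$ are fixed nonzero multiples of
\begin{equation}\label{eq:six}
g\,df-f\,dg,\quad\curl(f\omega),\quad fB,\quad\omega\times\eta,\quad
\omega(B),\quad B\times C,
\end{equation}
respectively. Its derived algebra is simple, of dimension $3^{|\bn|+2}-2$
\cite{Skryabin}, \cite[\S4.4]{Strade}.

By Theorem \ref{th:main}, $\id+\ad e$ is an automorphism of order $3$ of
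$\frz(\bn)$. We can therefore semisimplify again.

\begin{theorem}\label{th:Z}
The semisimplification of $\frz(\bn)$ relative to $\id+\ad e$ is the Skryabin
algebra $Z(\bn)$. That of $\frz'(\bn)$ is its simple derived algebra.
\end{theorem}

\begin{proof}
The automorphism $\id+\ad e$ is a unipotent element of $\SL(\widehat U)$. By
Corollary \ref{co:short}, $\frz(\bn)^{ss}$ is the Lie algebra $Y\oplus T$. By
\eqref{eq:action} and \eqref{eq:star}, it coincides with $Z(\bn)$ as a
$W$-module, and its six remaining brackets are nonzero multiples of the
expressions \eqref{eq:six}.

Any two Lie algebras of this form are isomorphic. Indeed, rescaling the
components of degree $\bar1$, $\bar2$ and $\bar3$ by $\lambda_1$, $\lambda_2$
and $\lambda_3$ multiplies the first three constants by
\[
\lambda_1^2/\lambda_2,\qquad\lambda_1\lambda_2/\lambda_3,\qquad
\lambda_1\lambda_3.
\]
So these constants can be made to agree. The operators $\ad f$, $f\in\cO$, are
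then the same in both algebras. The identity $\ad[f,g]=[\ad f,\ad g]$ forces
the fourth and fifth constants to agree. After that,
$\ad[f,\omega]=[\ad f,\ad\omega]$ does the same for the sixth.

Finally, $\frz'(\bn)^{ss}=Y\oplus T'$, which is the derived algebra of
$Y\oplus T$ because $Y\cdot T=T'$.
\end{proof}

\begin{remark}
The octonions are present in every member of the new family. The functions
$1,x_1,x_2,x_3$, together with the fields $\partial_1,\partial_2,\partial_3$
and $\sum_ix_i\partial_i$ (whose divergence is $3=0$), span an
eight-dimensional subalgebra $T_0$ of $T'$. The Lie algebra $T_0*T_0$ is
spanned by the fifteen projective vector fields and the six forms $dx_i$ and
$x_idx_j-x_jdx_i$. It is $\mathfrak{so}_7(\FF)$, acting on $T_0$ by the spin
representation. Thus $\frz'(\bn)$ contains the superalgebra of dimension
$(21|16)$ of \cite{Eld06}. This is the entry
$\mathfrak{g}\bigl(B(1,2),B(1,2)\bigr)$ of the extended Freudenthal Magic
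Square \cite{CunhaElduque}, which is obtained from $E_8$ in \cite{DES}.
\end{remark}

\end{document}
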